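\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Proof of Samuels' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent and nonnegative, with finite means
$\mu_1\leq\cdots\leq\mu_n$, and fix $\delta>0$. We give a short proof of the
sharp inequality
\[
\Prob\left(\sum_{i=1}^nX_i<\delta+\sum_{i=1}^n\mu_i\right)
\geq\min_{1\leq i\leq n}\prod_{j=i}^n
\left(1-\frac{\mu_j}{\delta+\mu_i+\cdots+\mu_n}\right),
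\]
conjectured by Samuels and first proved by Ling. We remove the summands in a
fixed order and let the threshold move. The argument applies directly to
arbitrary laws and uses only averaging and convexity. It needs no reduction to
two-point laws, no covariance identity, and no passage to a limit.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.introduction}

Fix $n\geq1$, a vector $\boldsymbol\mu=(\mu_1,\ldots,\mu_n)$ with
$0\leq\mu_1\leq\cdots\leq\mu_n$, and a threshold $\lambda>\sum_i\mu_i$.
Throughout, $X_1,\ldots,X_n$ are independent nonnegative random variables with
$\E X_i=\mu_i$, and $S$ is their sum. The problem is to compute
\[
c(\boldsymbol\mu,\lambda):=\inf_{X_1,\ldots,X_n}\Prob(S<\lambda).
\]
The answer is expressed through the quantities
\[
\delta:=\lambda-\sum_{k=1}^n\mu_k,
\qquad
D_i:=\delta+\sum_{k=i}^n\mu_k,
\qquad
q_i:=\prod_{j=i}^n\left(1-\frac{\mu_j}{D_i}\right).
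\]
We give a new, self-contained proof of the following theorem of Ling
\cite{Ling}.

\begin{theorem}[Samuels' conjecture]
\label{thm.main}
For all $n$, $\boldsymbol\mu$ and $\lambda$ as above,
\[
c(\boldsymbol\mu,\lambda)=\min_{1\leq i\leq n}q_i,
\]
and some choice of $X_1,\ldots,X_n$ attains the infimum.
\end{theorem}

When all the means equal one and $\delta=1$, the numbers $q_i$ are
$(1+1/m)^{-m}$ for $1\leq m\leq n$. Applying this case to the variables
$Y_i+1-\E Y_i$ gives the best-known consequence.

\begin{corollary}[Feige's conjecture]
If $Y_1,\ldots,Y_n$ are independent and nonnegative with means at most one,
then
\[
\Prob\left(\sum_{i=1}^nY_i<1+\sum_{i=1}^n\E Y_i\right)
\geq\left(\frac{n}{n+1}\right)^n>\frac1e.
\]
\end{corollary}

\subsection{Background and related work}

Samuels proposed the formula in the 1960s and verified it for at most four
summands and for large $\lambda$ \cite{Sam66,Sam68,Sam69}. For means at most
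one, Feige \cite{Feige} found a lower bound independent of $n$ and predicted the
constant $1/e$. That constant was obtained in 2026 by Fu, Han, Wang, Yan, Zhang
and Zhou \cite{Fu} and by Nie and Wei \cite{NieWei}, both relying on a theorem
of Vlassis and Thomas.

Ling \cite{Ling} then proved Theorem~\ref{thm.main}. That proof passes to
weighted Bernoulli sums and deletes one summand at a time. The summand must be
chosen so that $\E[\lambda-S\mid S<\lambda]$ does not decrease, and it is found
by expanding $\operatorname{Var}(S\mid S<\lambda)$ into covariances. Han and Nie
\cite{HanNie} treat general laws by capping summands, and obtain a sharper
inequality together with its equality cases. They find a suitable cap through an
integral representation of the covariances, and then analyze the limit of a
possibly infinite sequence of caps. Milojevi\'c and Sudakov \cite{MS}, following
a simplification that they credit to Han, give a very short account for equal
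means. It keeps both the two-point reduction and the covariance argument.

These three proofs hold the threshold fixed and search for a summand that can
safely be changed. Our contribution is to make that search unnecessary. We
always remove the last summand and look for a new threshold, whose existence
follows from a single averaging step (Claim~\ref{claim.threshold}). The new
threshold may be much too low, but a running maximum and Jensen's inequality
correct this at no cost. The two-point reduction, the caps and the covariances
all disappear.

Several ingredients come from the earlier proofs. The use of
$\E[\lambda-S\mid S<\lambda]$, and the plan of charging at most $\mu_k$ to the
$k$th summand, are due to Ling. The intermediate statement,
Theorem~\ref{thm.product}, is implicit in Ling's induction and explicit in
\cite[Lemma~2.7]{HanNie}; what is new is its proof. The tangent bound
\eqref{eq.tangent} plays the part of \cite[Lemma~2.2]{HanNie}. Log-concavity in
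a reciprocal variable, used in Lemma~\ref{lem.box}, is taken from
\cite[Section~3]{HanNie}. We apply it one coordinate at a time, which also
removes their majorization step.

\section{Proof of the main theorem}
\label{sec.main}

\subsection{Preliminaries}

On the box $K:=[0,\mu_1]\times\cdots\times[0,\mu_n]$, consider the positive
continuous function
\[
\Phi(\ell):=\prod_{k=1}^n
\left(1-\frac{\ell_k}{\delta+\ell_1+\cdots+\ell_n}\right).
\]
The probabilistic part of the argument is the next statement, which we prove in
Section~\ref{sec.product}.

\begin{theorem}[Product bound]
\label{thm.product}
For every choice of $X_1,\ldots,X_n$ there is $\ell\in K$ such that
$\Prob(S<\lambda)\geq\Phi(\ell)$.
\end{theorem}

The remaining part is to minimize $\Phi$.

\begin{lemma}[Minimum over the box]
\label{lem.box}
For every $\ell\in K$ we have $\Phi(\ell)\geq\min_iq_i$.
\end{lemma}

\begin{proof}
Let $\ell$ minimize $\Phi$ on $K$. Since $\ell_1,\ldots,\ell_j\leq\mu_j$, the
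$j$th smallest entry of $\ell$ is at most $\mu_j$. Sorting therefore keeps
$\ell$ in $K$, and as $\Phi$ is symmetric we may assume
$\ell_1\leq\cdots\leq\ell_n$.

Now vary one coordinate $\ell_j$ with the others fixed. The variable
$u:=1/(\delta+\sum_k\ell_k)$ is strictly decreasing in $\ell_j$, and
\[
\log\Phi=\log\Bigl(\delta+\sum_{k\neq j}\ell_k\Bigr)+\log u
+\sum_{k\neq j}\log(1-\ell_ku).
\]
This is strictly concave in $u$, so it has no interior minimum. Hence the
minimizer satisfies $\ell_j\in\{0,\mu_j\}$ for every $j$. Its zero entries come
first, so either $\ell=(0,\ldots,0,\mu_i,\ldots,\mu_n)$ for some $i$ and
$\Phi(\ell)=q_i$, or $\ell=0$ and $\Phi(\ell)=1\geq q_n$.
\end{proof}

\subsection{Lower bound and sharpness}

Theorem~\ref{thm.product} and Lemma~\ref{lem.box} give
$\Prob(S<\lambda)\geq\min_iq_i$ for every choice of $X_1,\ldots,X_n$.

For equality, pick $i$ with $q_i$ smallest. Let $X_j=\mu_j$ for $j<i$.
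Independently for $j\geq i$, let $X_j$ equal $D_i$ with probability $\mu_j/D_i$
and $0$ otherwise. The constant summands add up to $\lambda-D_i$, so $S<\lambda$
exactly when $X_i=\cdots=X_n=0$. This event has probability $q_i$, and
Theorem~\ref{thm.main} follows. \qed

\section{Proof of Theorem~\ref{thm.product}}
\label{sec.product}

We track the expected shortfall of the centered partial sums below a moving
threshold.

\subsection{Good thresholds}

For $0\leq k\leq n$ and $t\in\mathbb R$, put
\[
W_k:=\sum_{j=1}^k(X_j-\mu_j),
\qquad
F_k(t):=\Prob(W_k<t),
\qquad
G_k(t):=\E(t-W_k)_+,
\]
where $W_0=0$ and $x_+=\max\{x,0\}$. Thus $\Prob(S<\lambda)=F_n(\delta)$. Note
that $F_k(t)=0$ if and only if $G_k(t)=0$. By independence, for $k\geq1$,
\begin{equation}
\label{eq.recursion}
F_k(t)=\E F_{k-1}(t+\mu_k-X_k),
\qquad
G_k(t)=\E G_{k-1}(t+\mu_k-X_k).
\end{equation}
Each $G_{k-1}$ is convex, so Jensen's inequality gives
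\begin{equation}
\label{eq.jensen}
G_n(t)\geq G_{n-1}(t)\geq\cdots\geq G_0(t)=t_+.
\end{equation}
Taking expectations in $(t-h-W_k)_+\geq(t-h-W_k)\mathbf 1_{\{W_k<t\}}$ gives the
tangent bound
\begin{equation}
\label{eq.tangent}
G_k(t-h)\geq G_k(t)-hF_k(t),\qquad h\geq0.
\end{equation}

By \eqref{eq.jensen} we have $G_n(\delta)\geq\delta>0$, so we may define
\[
R:=\frac{G_n(\delta)}{F_n(\delta)}\geq\delta.
\]
Call a real number $t$ \emph{$k$-good} if
\[
G_k(t)\geq RF_k(t)>0.
\]
Then $\delta$ is $n$-good. The number $R$ is $k$-good for every $k$, because
$G_k(R)\geq R$ by \eqref{eq.jensen}. Every $0$-good number is at least $R$,
because $W_0=0$.

\begin{claim}
\label{claim.threshold}
If $k\geq1$ and $t$ is $k$-good, then some $s\leq\min\{t+\mu_k,R\}$ is
$(k-1)$-good.
\end{claim}

\begin{proof}
Let $U:=t+\mu_k-X_k$. By \eqref{eq.recursion},
\[
\E\bigl[G_{k-1}(U)-RF_{k-1}(U)\bigr]\geq0
\qquad\text{and}\qquad
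\E F_{k-1}(U)>0.
\]
The event $\{F_{k-1}(U)>0\}$ thus has positive probability. The expression in
brackets vanishes off this event, so it cannot be almost surely negative on it.
Hence $U$ is $(k-1)$-good with positive probability. Since $X_k\geq0$, this
yields a $(k-1)$-good number $s\leq t+\mu_k$. If $s>R$, replace it by $R$.
\end{proof}

\subsection{Telescoping}

Start from $t_n:=\delta$ and apply Claim~\ref{claim.threshold} for
$k=n,\ldots,1$. We obtain numbers $t_n,\ldots,t_0\leq R$ such that $t_k$ is
$k$-good and $t_{k-1}\leq t_k+\mu_k$. In particular $t_0=R$. Define the running
maxima and their increments by
\[
z_k:=\max\{t_k,\ldots,t_n\},
\qquad
\ell_k:=z_{k-1}-z_k=(t_{k-1}-z_k)_+.
\]
Since $z_k\geq t_k$, we have $0\leq\ell_k\leq\mu_k$, that is, $\ell\in K$. Since
$z_n=\delta$ and $z_0=R$,
\begin{equation}
\label{eq.total}
\delta+\ell_1+\cdots+\ell_n=R.
\end{equation}

For $1\leq k\leq n$ we have
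\begin{equation}
\label{eq.step}
G_k(z_k)\geq G_{k-1}(z_{k-1}-\ell_k)
\geq\left(1-\frac{\ell_k}{R}\right)G_{k-1}(z_{k-1}).
\end{equation}
The first inequality is \eqref{eq.jensen}. The second is trivial if $\ell_k=0$.
If $\ell_k>0$, then $z_{k-1}=t_{k-1}$ is $(k-1)$-good, so
$F_{k-1}(z_{k-1})\leq G_{k-1}(z_{k-1})/R$ and the inequality follows from
\eqref{eq.tangent}.

The factors $1-\ell_k/R$ are positive by \eqref{eq.total}. Chaining
\eqref{eq.step} therefore gives
\[
R\,\Prob(S<\lambda)=G_n(z_n)
\geq G_0(z_0)\prod_{k=1}^n\left(1-\frac{\ell_k}{R}\right)
=R\,\Phi(\ell).
\]
Dividing by $R$ proves Theorem~\ref{thm.product}. \qed

\begin{remark}
Since $R=\E[\lambda-S\mid S<\lambda]$, equation \eqref{eq.total} says that
$\sum_k\ell_k=\E S-\E[S\mid S<\lambda]$. The product bound with this constraint
is what Han and Nie combine with Karamata's inequality to reach their refinement
\cite[Theorem~1.2]{HanNie}. The argument above therefore replaces the cap moves
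in the proof of that inequality as well. We do not address its equality cases.
\end{remark}

\par\bigskip
\noindent\textbf{AI disclosure.} This note, including its proof, was produced by
Claude, an AI system.

\begin{thebibliography}{FHW+26}

\bibitem[Fei06]{Feige}
U.~Feige.
On sums of independent random variables with unbounded variance and estimating
the average degree in a graph.
\emph{SIAM J. Comput.} 35 (2006), 964--984.

\bibitem[FHW+26]{Fu}
W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou.
Sharp small-deviation inequalities for sums of independent nonnegative random
variables.
arXiv:2607.23980, 2026.

\bibitem[HN26]{HanNie}
Y.~Han and Z.~Nie.
A sharp refinement of Samuels' inequality via cap moves.
arXiv:2608.22816, 2026.

\bibitem[Lin26]{Ling}
Z.~Ling.
On Samuels' conjecture.
arXiv:2608.18392, 2026.

\bibitem[MS26]{MS}
A.~Milojevi\'c and B.~Sudakov.
Perfect matchings in hypergraphs and Feige's inequality.
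arXiv:2610.10380, 2026.

\bibitem[NW26]{NieWei}
Z.~Nie and J.~Wei.
On Feige's conjecture.
arXiv:2607.24528, 2026.

\bibitem[Sam66]{Sam66}
S.~M. Samuels.
On a Chebyshev-type inequality for sums of independent random variables.
\emph{Ann. Math. Statist.} 37 (1966), 248--259.

\bibitem[Sam68]{Sam68}
S.~M. Samuels.
More on a Chebyshev-type inequality for sums of independent random variables.
Technical report, Department of Statistics, Purdue University, 1968.

\bibitem[Sam69]{Sam69}
S.~M. Samuels.
The Markov inequality for sums of independent random variables.
\emph{Ann. Math. Statist.} 40 (1969), 1980--1984.

\end{thebibliography}

\end{document}
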